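\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\Ei}{\mathfrak{E}}
\newcommand{\BC}{\mathfrak{BC}}
\newcommand{\bd}{\mathfrak{b}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\mer}{\mathcal{M}}
\newcommand{\lon}{\mathcal{L}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\title{The boundary curve space as a logarithmic limit set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The eigenvalue variety of a 3--manifold bounded by tori is extended from $PSL_2(\C)=SO^+(3,1)$ to $SO^+(n,1)$. A system of boundary curves is detected by its logarithmic limit set for some $n$ if and only if, up to scale, it bounds an essential surface. For a hyperbolic manifold with any number of cusps one value of $n$ suffices, so that a single logarithmic limit set gives the whole boundary curve space.
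\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a compact, connected, orientable, irreducible 3--manifold bounded by $h\ge1$ tori, and let $\BC(M)$ be the closure of the set of projectivised boundary curves of its essential surfaces. Extending the boundary slope theorem of \cite{ccgls}, Tillmann \cite{ti} showed that the logarithmic limit set of the eigenvalue variety of $M$ maps into $\BC(M)$. This map is in general not onto \cite{sz,ct}. We show that the missing curves appear when hyperbolic 3--space is replaced by hyperbolic $n$--space.

The closest earlier result is due to Friedl, Kitayama and Nagel \cite{fkn}. They use the separability theorem of \cite{pw} to obtain each connected essential surface from an ideal point of an $SL_n(\C)$--character variety, where $n$ depends on the surface. That does not characterise boundary curves, since such ideal points give actions on buildings and not on trees. For instance, the $SL_3(\C)$--character variety of the figure eight knot has positive dimensional components coming from the slopes $\pm3$ \cite{hmp}, which are not boundary slopes. Degenerations in $SO(n,1)$ always give trees \cite{mo}, and every tree embeds equivariantly in a hyperbolic space of \emph{infinite} dimension \cite{bim,ds}. Our task is to make the dimension finite and independent of the surface.

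The first section passes between trees and representations into $SO^+(n,1)$. Its main tool turns interval exchanges into representations whose dimension depends on the number of intervals, but not on their lengths.

In the second section we define semi--algebraic eigenvalue varieties $\Ei^n(M)$ and state the results. A rational point lies in one of the logarithmic limit sets $\Ei^n_\infty(M)$ \emph{if and only if} it describes the boundary of an essential surface (Theorem \ref{thm:all}). If $M$ is hyperbolic, or if $h=1$, then \emph{a single $\Ei^n_\infty(M)$ maps onto $\BC(M)$} (Theorem \ref{thm:one}). We do not know whether one $n$ suffices when $h\ge2$ and $M$ is not hyperbolic, and we give no estimate for $n$.

The third section proves the uniform separability statement needed for hyperbolic manifolds. The last section gives sums of torus knots for which $n=4$ detects a slope that $n=3$ misses.

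\section{Logarithmic limit sets and trees}

\subsection{Logarithmic limit set}

For $V\subset\R_{>0}^m$, let $V_\infty\subset S^{m-1}$ be the set of limits of $\log x/\|\log x\|$, where $x\in V$ and $\|\log x\|\to\infty$. Bergman's logarithmic limit set of a complex variety \cite{be} is obtained by applying this to its image under coordinatewise absolute value. A point of $S^{m-1}$ is \emph{rational} if it is a multiple of an integer vector.

\begin{thm}[Alessandrini {\cite[\S\S3--4]{al}}]\label{thm:al}
If $V$ is semi--algebraic, then $V_\infty$ is a polyhedron in which the rational points are dense. It contains $(0,\dots,0,-1)$ if and only if the closure of $V$ contains a point $(a_1,\dots,a_{m-1},0)$ with all $a_i>0$.
\end{thm}

Let $F$ be the real closed field of germs at $0^+$ of semi--algebraic functions of $t$. Its elements are Puiseux series, and $v$ denotes the leading exponent.

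\begin{lem}\label{lem:curve}
If $V$ is semi--algebraic and $\xi\in V_\infty$ is rational, then $V$ has a point $x$ over $F$ such that $-v(x)$ is a positive multiple of $\xi$.
\end{lem}

\begin{proof}
A monomial change of coordinates takes $\xi$ to $(0,\dots,0,-1)$. Now use Theorem \ref{thm:al} and the curve selection lemma.
\end{proof}

\subsection{The Lorentz group}

Let $G_n=SO^+(n,1)$ act on $\R^{n+1}$ with the form $u_0^2-u_1^2-\dots-u_n^2$, and let $\mathcal C$ be the cone on which the form is non--negative and $u_0>0$. Write $\lambda(g)$ for the spectral radius. The eigenvalues of $g\in G_n$ have modulus one, apart from a pair $\lambda(g)^{\pm1}$ if $g$ is loxodromic. Hence
\begin{equation}\label{eq:lambda}
|\tr g-\lambda(g)|\le n,\qquad \lambda(g)=\max(a,a^{-1})\ \text{ if } gu=au \text{ with } u\in\mathcal C .
\end{equation}
A \emph{$\G$--tree} is a simplicial tree with an action of $\G$ without inversions. Translation length is denoted by $\ell$. The next lemma is due to Morgan \cite{mo}.

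\begin{lem}\label{lem:morgan}
Let $\G$ be finitely generated and $\rho:\G\to G_n(F)$ a representation. There are a $\G$--tree and $c>0$ with $\ell(\gamma)=-c\,v(\lambda(\rho(\gamma)))$ for all $\gamma$.
\end{lem}

\begin{proof}
Put $d(\gamma,\gamma')=-v(\rho(\gamma^{-1}\gamma')_{00})$. This is the limit as $t\to0$ of the hyperbolic distance between $\rho(\gamma)e_0$ and $\rho(\gamma')e_0$, divided by $\log(1/t)$. So $d$ is an invariant pseudometric satisfying the four point condition, with values in a cyclic subgroup of $\mathbb Q$. A multiple $cd$ is therefore induced by an orbit in a $\G$--tree \cite[\S2.4]{ch}. The largest entry of $g\in G_n$ is $g_{00}$, so the Jordan form gives $d(1,\gamma^k)=-k\,v(\lambda(\rho(\gamma)))+O(1)$.
\end{proof}

\subsection{Labelled trees}

An \emph{edge map} between graphs is a map of oriented edges which commutes with reversal. It need not respect incidence. It has \emph{at most $k$ pieces} on a segment if the segment can be cut into at most $k$ subsegments on each of which the map is an isometry. We regard an interval $[0,L]$ as a graph with vertices at the integers.

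A \emph{labelling} of a $\G$--tree $\tree$ consists of an action of $\G$ by edge maps on an interval $\Omega=[0,L]$, and edge maps $\nu_1,\dots,\nu_d:\tree\to\Omega$ with disjoint images, which are permuted by $\nu\mapsto\gamma\nu\gamma^{-1}$ for each $\gamma\in\G$. It is \emph{reduced along $\gamma$} if $\gamma$ is elliptic, or if no $\nu_i$ sends two consecutive edges of the axis of $\gamma$ to the same unoriented edge.

A family of labelled trees with base vertices $o$ is \emph{bounded} if $d$ is bounded and if, for each $\gamma$, the numbers of pieces of $\gamma$ on $\Omega$ and of the $\nu_i$ on $[o,\gamma o]$ are bounded over the family. It suffices to check this for generators. No bound on $L$ is required.

\begin{pro}\label{pro:reps}
Let $\G$ be finitely presented and $\Phi\subset\G$ finite. Given a bounded family of labelled $\G$--trees which are reduced along the elements of $\Phi$, there is $n$ such that each tree in the family has representations $\rho_s:\G\to G_n$, $s>0$, with
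\[
\log\lambda(\rho_s(\gamma))=s\,\ell(\gamma)+O(1)\qquad(\gamma\in\Phi,\ s\to\infty).
\]
\end{pro}

\subsection{Blaschke products}

The proof uses the classical model spaces of operator theory \cite{nf}. Let $H^2$ be the Hardy space of power series in $w$ with real coefficients. Let $\theta$ be a product of $m\ge1$ factors $(w+\epsilon)/(1+\epsilon w)$, with various $\epsilon\in(0,1)$. Multiplication by $\theta$ is isometric, and $\theta(1/w)=1/\theta(w)$. The space $K_\theta=H^2\ominus\theta H^2$ has dimension $m$ and carries the isometric involution $f^*(w)=w^{-1}\theta(w)f(1/w)$. For a factorisation $\theta=\theta'\theta''$ we have
\begin{equation}\label{eq:split}
K_\theta=K_{\theta'}\oplus\theta'K_{\theta''},\qquad (f'+\theta'f'')^*=f''^*+\theta''f'^* .
\end{equation}

Also $\R\oplus wK_\theta=K_\theta\oplus\R\theta$, both sums being orthogonal. Hence each $(a,f)\in\R\oplus K_\theta$ determines a unique $(b,g)\in\R\oplus K_\theta$ with
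\begin{equation}\label{eq:rel}
a+wg=f+b\theta ,
\end{equation}
where $b=(a-f(0))/\theta(0)$. Taking norms gives $a^2-\|f\|^2=b^2-\|g\|^2$. So $B_\theta(b,g)=(a,f)$ defines a Lorentz transformation of $\R\oplus K_\theta$ which preserves the future cone. It has the following properties.

\begin{enumerate}
\item[(B1)] If $\theta=\theta'\theta''$, then $B_\theta=B_{\theta'}B_{\theta''}$, where each factor acts on $\R$ and on its own summand in \eqref{eq:split}. To see this, add $\theta'$ times the equation \eqref{eq:rel} for $\theta''$ to the equation for $\theta'$.
\item[(B2)] Conjugation by $*$ inverts $B_\theta$. Indeed, replacing $w$ by $1/w$ in \eqref{eq:rel} and multiplying by $\theta$ gives $b+wf^*=g^*+a\theta$.
\item[(B3)] As all $\epsilon\to0$, the space $K_\theta$ tends to the span of $1,\dots,w^{m-1}$, and $\theta(0)B_\theta$ tends to the rank one map $(b,g)\mapsto(b-\langle g,w^{m-1}\rangle)\,(1,1)$. This follows from $a=(b-g^*(0))/\theta(0)$ and $f=a+wg-b\theta$.
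\end{enumerate}

\subsection*{Proof of Proposition \ref{pro:reps}}

Choose a finite set $\Delta\supset\Phi$ such that the relations $\gamma\cdot\gamma'=\gamma\gamma'$ among its elements present $\G$. Fix a tree in the family. Call an oriented segment of it \emph{straight} if every $\nu_i$ is an isometry on it. The argument below cuts $\Omega$, and boundedly many segments of the tree, in boundedly many places which depend only on the labelling. Let
\[
Z=\{0=x_0<x_1<\dots<x_r=L\}
\]
contain the endpoints of all intervals of $\Omega$ which occur, including the images of the straight segments used. Then $r$ is bounded.

Consider the cone of real sequences $0=t_0\le\dots\le t_r$ which satisfy every relation $t_i+t_j=t_k+t_l$ satisfied by the $x_i$. It is one of finitely many pointed rational cones. So $(x_i)_i=\sum_ja_j(m_{ji})_i$, where $a_j>0$ and the vectors $(m_{ji})_i$ are twice the primitive generators of some of its extremal rays. Put
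\[
\theta_{x_i}=\prod_j\Big(\frac{w+e^{-sa_j}}{1+e^{-sa_j}w}\Big)^{m_{ji}} .
\]
The degree $\mu(x)$ of $\theta_x$ is even, bounded, and strictly increasing in $x\in Z$. For $x<y$ in $Z$, the quotient $\theta=\theta_y/\theta_x$ is a Blaschke product which depends only on $y-x$, and $\theta(0)=e^{-s(y-x)}$.

Let $K=K_{\theta_L}$. For an oriented interval $I$ with ends $x<y$ in $Z$, define $\iota_I:K_\theta\to K$ by $f\mapsto\theta_xf$ if $I$ is increasing, and by $f\mapsto\theta_xf^*$ otherwise. Intervals with disjoint interiors have orthogonal images, and the maps are compatible with subdivision by \eqref{eq:split}. So each $\gamma\in\Delta$ defines an orthogonal map $\pi(\gamma)$ of $K$, by $\pi(\gamma)\iota_I=\iota_{\gamma I}$ on its pieces $I$. A common subdivision shows that $\pi$ respects the defining relations. Extend $\pi$ trivially to $\R e_0\oplus K$.

For a straight segment $J$, the map $\iota_J=d^{-1/2}\sum_i\iota_{\nu_iJ}$ is an isometric embedding of some $K_\theta$ in $K$. Let $B_J$ act as $B_\theta$ on $\R e_0\oplus\iota_JK_\theta$, and trivially on its orthogonal complement. By (B1) and (B2),
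\begin{equation}\label{eq:rules}
B_{JJ'}=B_JB_{J'},\qquad B_{\bar J}=B_J^{-1},\qquad \pi(\gamma)B_J\pi(\gamma)^{-1}=B_{\gamma J}.
\end{equation}
Here $\bar J$ is the reverse of $J$, the first rule assumes that $JJ'$ is straight, and the last assumes that $\gamma$ is an isometry on each $\nu_iJ$.

For $\gamma\in\Delta$, cut $[o,\gamma o]$ into straight segments $J_1,\dots,J_k$ and put
\[
\rho_s(\gamma)=B_{J_1}\cdots B_{J_k}\pi(\gamma).
\]
Given a defining relation, subdivide the tripod spanned by $o,\gamma o,\gamma\gamma'o$ so as to refine the subdivisions of $[o,\gamma o]$, $\gamma[o,\gamma'o]$ and $[o,\gamma\gamma'o]$, and so that the last rule applies along $[o,\gamma'o]$. Then \eqref{eq:rules} gives $\rho_s(\gamma)\rho_s(\gamma')=\rho_s(\gamma\gamma')$, because the leg traversed twice cancels. Thus $\rho_s$ is a representation. After adding a coordinate on which $\G$ acts by $\det\rho_s$, and some trivial ones, it takes values in a fixed $G_n$.

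Let $\gamma\in\Phi$, and let $p$ be the point nearest to $o$ on its axis or fixed set. By \eqref{eq:rules}, $\rho_s(\gamma)$ is conjugate to $B_{J_1}\cdots B_{J_k}\pi(\gamma)$, where the $J_j$ now subdivide $[p,\gamma p]$. If $\gamma$ is elliptic, this is $\pi(\gamma)$, and $\lambda=1$. Otherwise cut so that the last rule applies to $J_1$, and put $J_{k+1}=\gamma J_1$. By (B3),
\[
e^{-s|J_j|}B_{J_j}\longrightarrow(e_0+u_j)(e_0-u'_j)^{\mathsf T}.
\]
Here $u_j$ and $u'_j$ are $d^{-1/2}$ times the sums of the monomials attached to the initial and terminal ends of the intervals $\nu_iJ_j$: a left end $x$ contributes $w^{\mu(x)}$, and a right end $x$ contributes $w^{\mu(x)-1}$. Since $\mu$ is even and injective, equal monomials come from the same edge of $\Omega$. The labelling is reduced and the $\nu_i$ have disjoint images, so $u'_j\perp u_{j+1}$. Therefore
\[
e^{-s\ell(\gamma)}\tr\rho_s(\gamma)\longrightarrow\prod_{j=1}^k\big(1-\langle u'_j,u_{j+1}\rangle\big)=1,
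\]
and \eqref{eq:lambda} finishes the proof.\qed

\section{The Lorentzian eigenvalue variety}

\subsection{Boundary curve space}

Let $M$ be as in the introduction and $\G=\pi_1(M)$. Choose a basis $\mer_i,\lon_i$ for the fundamental group of each boundary torus $T_i$. As in \cite{ti}, a non--empty, properly embedded, bicollared surface is \emph{essential} if its components are $\pi_1$--injective and are neither spheres nor boundary parallel. Such a surface is $\partial$--incompressible. If it has boundary, and meets $T_i$ in $n_i$ curves of slope $p_i\mer_i+q_i\lon_i$, its \emph{coordinate} is $[n_1p_1,n_1q_1,\dots,n_hp_h,n_hq_h]$, taken up to scale and up to the sign of each pair. The space $\BC(M)$ is the closure of the set of these coordinates.

For $\xi=(x_1,y_1,\dots,x_h,y_h)\in S^{2h-1}$ put
\[
\bd(\xi)=[y_1,-x_1,\dots,y_h,-x_h].
\]
This is the map written $\Psi T_h$ in \cite{ti}. Let $\xi_i:\pi_1(T_i)\to\R$ take $\mer_i$ to $x_i$ and $\lon_i$ to $y_i$. A $\G$--tree \emph{realises} $\xi$ if there is $c>0$ with $\ell(\gamma)=c|\xi_i(\gamma)|$ for all $i$ and all $\gamma\in\pi_1(T_i)$.

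The \emph{leaves} of a surface are the components of its preimage in the universal cover $\tM$. They are the edges of its dual tree. The following is standard.

\begin{lem}\label{lem:dual}
If a $\G$--tree realises $\xi$, then $\bd(\xi)$ is the coordinate of an essential surface. Conversely, the dual tree of an essential surface with coordinate $\bd(\xi)$ realises $\xi$, and the leaves meeting a component of $\partial\tM$, if there are any, form a line in this tree.
\end{lem}

\begin{proof}
Consider the following property of a surface:
\begin{equation}\label{eq:once}
\text{each leaf meets each component of $\partial\tM$ in a connected set.}
\end{equation}
Given the tree, map each component of $\partial\tM$ equivariantly to a vertex if $\xi_i=0$, and affinely onto an axis otherwise. Extend this to an equivariant map on $\tM$ transverse to the midpoints of edges. Their preimage covers a bicollared surface which has coordinate $\bd(\xi)$ and satisfies \eqref{eq:once}. Compress it as far as possible and discard closed components. This preserves the boundary and \eqref{eq:once}, which excludes boundary parallel annuli. The result is essential.

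Conversely, an essential surface $S$ satisfies \eqref{eq:once}. This is clear if $M$ is a solid torus. Otherwise the double of $S$ is $\pi_1$--injective in the double of $M$, whereas a path violating \eqref{eq:once} would double to a loop which is essential in the first and trivial in the second. A lift of a straight closed curve on $T_i$ therefore crosses no leaf twice, and the remaining claims follow.
\end{proof}

\subsection{Eigenvalue variety}

Let $\Ei^n(M)\subset\R_{>0}^{2h}$ be the set of all $(m_1,l_1,\dots,m_h,l_h)$ for which there are a representation $\rho:\G\to G_n$ and vectors $u_i\in\mathcal C$ with
\[
\rho(\mer_i)u_i=m_iu_i,\qquad\rho(\lon_i)u_i=l_iu_i\qquad(i=1,\dots,h).
\]
It is semi--algebraic by the Tarski--Seidenberg theorem, and it increases with $n$. Every $\rho$ contributes a point, since two commuting isometries have a common fixed point in the closed ball. Any pair $(m_i,l_i)\ne(1,1)$ can be inverted by moving $u_i$ to the other end of the common axis. Hence the logarithmic limit set $\Ei^n_\infty(M)$ is a union of fibres of $\bd$.

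\subsection{Boundary curves}

\begin{thm}\label{thm:all}
Let $\xi\in S^{2h-1}$ be rational. Then $\bd(\xi)$ is the coordinate of an essential surface in $M$ if and only if $\xi\in\Ei^n_\infty(M)$ for some $n$.
\end{thm}

\begin{thm}\label{thm:one}
Suppose that the interior of $M$ has a complete hyperbolic structure of finite volume, or that $h=1$. Then for all sufficiently large $n$,
\[
\Ei^n_\infty(M)=\bd^{-1}(\BC(M)).
\]
\end{thm}

\subsection*{Remark}

The covering $SL_2(\C)\to G_3$ turns an eigenvector with eigenvalue $m$ into a null eigenvector with eigenvalue $|m|^2$. So $\Ei^3_\infty(M)$ contains the logarithmic limit set of Tillmann's eigenvalue variety, and his boundary slopes lemma follows from the case $n=3$ of one implication in Theorem \ref{thm:all}.

\subsection*{Proof of Theorem \ref{thm:all}}

Let $\xi\in\Ei^n_\infty(M)$. Lemma \ref{lem:curve} gives a point $(m_i,l_i)_i$ over $F$ whose negated valuation is a positive multiple of $\xi$. Since $F$ is real closed, it comes from a representation $\rho:\G\to G_n(F)$. For $\gamma=\mer_i^a\lon_i^b$, equation \eqref{eq:lambda} gives $-v(\lambda(\rho(\gamma)))=|v(m_i^al_i^b)|$. So the tree of Lemma \ref{lem:morgan} realises $\xi$, and Lemma \ref{lem:dual} gives the surface.

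Conversely, let $\tree$ be dual to an essential surface with coordinate $\bd(\xi)$. As in \cite{fkn}, we use the theorem of Przytycki and Wise \cite{pw} that the group of a connected, properly embedded, $\pi_1$--injective surface is separable in $\G$. There are finitely many orbits of pairs of consecutive edges on peripheral axes. So there is a normal subgroup $\G'$ of finite index such that the edges of each pair have different images in $\G'\backslash\tree$. Laying the edges of this finite graph end to end gives a labelling with $d=1$ which is reduced along all peripheral elements.

Apply Proposition \ref{pro:reps} to this one tree, with $\Phi=\{\mer_i,\lon_i,\mer_i\lon_i\}_i$. The absolute values of $a$, $b$ and $a+b$ determine $(a,b)$ up to sign, so the eigenvalues of $\rho_s$ satisfy
\[
(\log m_i,\log l_i)=\pm cs\,(x_i,y_i)+O(1).
\]
We may choose every sign to be positive, and then $\xi\in\Ei^n_\infty(M)$.\qed

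\subsection*{Proof of Theorem \ref{thm:one}}

Theorems \ref{thm:al} and \ref{thm:all} give $\bd(\Ei^n_\infty(M))\subset\BC(M)$. The left side is closed, so it suffices to find one $n$ which works for all essential surfaces. If $h=1$, there are only finitely many coordinates \cite{ha}.

Let $M$ be hyperbolic. We may discard closed components of surfaces. If the dual tree is a line, scale it by $s$ and identify it with a geodesic in the hyperbolic plane. The action extends by translations and half turns, so $n=2$ works. For all other surfaces, use Proposition \ref{pro:labels} below in place of the single labelling in the previous proof.\qed

\section{Hyperbolic manifolds}

In this section $M$ is hyperbolic, and $\Ss$ is the set of essential surfaces which have no closed components and whose dual tree is not a line. \emph{Bounded} always means bounded independently of the surface.

\begin{pro}\label{pro:labels}
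The dual trees of the surfaces in $\Ss$ have labellings which form a bounded family and are reduced along all peripheral elements.
\end{pro}

\subsection{Geometry at infinity}

Identify $\tM$ with the complement of disjoint open horoballs in the Poincar\'e ball, so that it contains the origin. Diameters, limits and closures refer to the Euclidean metric on the closed ball. Quasigeodesics refer to the path metric which $\tM$ inherits from hyperbolic space. We use Floyd's estimate \cite{fl}:

\begin{enumerate}
\item[(F)] Uniform quasigeodesics which stay far from the origin in the path metric have small diameter. Hence a point of a uniform quasigeodesic which is near $S^2$ is near one of its endpoints.
\end{enumerate}

A family of sets is \emph{null} if for each $\epsilon>0$ only finitely many members have diameter at least $\epsilon$. By (F), a locally finite family is null if any two points of a member are joined within it by a uniform quasigeodesic.

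A finitely generated subgroup of $\G$ is either geometrically finite, and then undistorted \cite{hr}, or virtually a fibre subgroup \cite[Chapter 4]{afw}. The dual tree of $S\in\Ss$ is minimal, since every edge lies on a peripheral axis. A virtual fibre subgroup fixing a vertex would force it to be a line. So all finitely generated subgroups of its vertex stabilisers are undistorted.

\subsection{Branched surfaces}

By \cite{fo,oe}, there are finitely many incompressible branched surfaces without Reeb components such that every essential surface is isotopic to one carried by one of them with positive weights. We may treat them separately. So fix one, with fibred neighbourhood $N$, and let $\Ss$ now consist of the surfaces it carries with positive weights. We place them in $N$, transverse to the fibres and off the horizontal and vertical boundary.

Call the closures of the components of $\tM-\tN$ \emph{blocks}. Call the components of the horizontal boundary of $\tN$ \emph{faces}, and those of its vertical boundary \emph{sutures}. A path is \emph{efficient} if it consists alternately of arcs in fibres and of arcs in blocks joining different faces. We use the standard fact that efficient arcs cannot be homotoped into a leaf (see \cite[Theorem 1]{go} and \cite{oe2}):

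\begin{enumerate}
\item[(E)] An efficient path meets a leaf of a surface carried with positive weights at most once.
\end{enumerate}

Let $\tree$ be the dual tree of a variable surface in $\Ss$. A set of its edges, given for each surface, is \emph{tame} if it is a union of boundedly many segments. Intersecting a tame set with a subtree, or with the complement of one, leaves it tame. For compact $Q\subset\tM$, the set $\tree(Q)$ of leaves meeting $Q$ is contained in a tame set. Indeed, each such leaf meets one of finitely many fixed fibres, and each fibre gives a segment by (E).

\subsection{Distant leaves are small}

A leaf divides $\tM$ into two closed \emph{sides}. The point of the next lemma is that the surface may vary with $j$.

\begin{lem}\label{lem:small}
Let $z_j$ be leaves of surfaces $S_j\in\Ss$, and suppose that every compact subset of $\tM$ meets only finitely many $z_j$. Then one side of $z_j$ has diameter tending to zero.
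\end{lem}

\begin{proof}
Fix $S_0\in\Ss$. After doubling it and sliding it along the fibres, we may assume that it contains the horizontal boundary of $N$. We may also assume that each $S_j$ is transverse to it. The letter $y$ denotes a leaf of $S_0$.

These leaves cut $\tM$ into simply connected closed \emph{regions}. The sutures cut each region into \emph{pieces}, which are blocks and interval bundles called \emph{windows}. Each suture separates its region, so the pieces are arranged in a tree. By (E), the two ends of a window lie on different leaves, as do different faces of a block. Leaves, faces, windows and regions are cocompact under undistorted subgroups, so they form null families. Since $S_0$ has no closed components, compact arcs cut $y$ into a tree of compact discs. So (F) gives:

\begin{enumerate}
\item[($*$)] For each $\epsilon>0$ there is a compact connected $Q\subset y$ such that every component of $y-Q$ has diameter less than $\epsilon$.
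\end{enumerate}

Let $\beta_j$ be a path in $z_j$ transverse to the leaves of $S_0$. We show that the distance between its endpoints tends to zero. Let $U_j$ be the side of $z_j$ containing the origin.

\smallskip
\emph{Shadows.} We omit the index $j$ for now. A point of $\tN$ \emph{sees} $z$ in a given vertical direction if an efficient path, possibly constant, starts there in that direction and ends on $z$. By (E), a block has at most one face containing a point which sees $z$ in the outward direction. Call it the \emph{lit} face.

An \emph{excursion} from $y$ is a subpath of $\beta$ which meets $y$ precisely in its endpoints. We construct a path in $y$ with the same endpoints, its \emph{shadow}, all of whose points see $z$ in the direction of the excursion. The construction is by induction on the number of times the excursion crosses leaves of $S_0$.

Let $x$ be the region which the excursion enters first. Its maximal subpaths outside $x$ are excursions from other leaves. Replace them by their shadows, to obtain a path $c$ in $x$. This path meets blocks only in their lit faces. Where $c$ lies in a window with an end on $y$, project it along the fibres to $y$. Whenever $c$ leaves these windows, it enters a block $W$ with a face $\sigma\subset y$. Since the pieces form a tree, it returns to them from the same block. Join the projections of the points of exit and return by a uniform quasigeodesic in $\sigma$ whose interior avoids the sutures. Its points see $z$ across $W$, whose lit face is not $\sigma$. This completes the construction. Note that if the shadow meets a suture of $x$, then $c$ meets the opposite edge of that suture, which therefore lies in a lit face.

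Assign to each point of a shadow the side from which its efficient path arrives at $z$. For a point on $z$, this means the side behind it. For any other point, it is the side containing the point. The assignment is locally constant, because by (E) a point just beyond $z$ cannot see $z$ again. So each shadow lies in one side of $z$. At the common endpoint of consecutive excursions from $y$, both the side of $y$ and the assigned side of $z$ change. Hence $y$ has an \emph{upper} side, such that upper excursions have shadows in $U$, and the others have shadows in the opposite side of $z$. Let $\Sigma(y)$ be the union of $\beta\cap y$ and all shadows in $y$. It is connected.

\smallskip
\emph{Step 1. If $a_j,b_j\in\beta_j$ lie on a common leaf of $S_0$, then $|a_j-b_j|\to0$.}

Suppose not. The leaves form a null family, so along a subsequence the leaf $y$ and its upper side are constant, and there are distinct $\zeta,\zeta'\in S^2$ such that
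\begin{equation}\label{eq:bad}
\Sigma_j(y)\text{ contains points tending to $\zeta$ and points tending to $\zeta'$.}
\end{equation}
Let $x$ be the region above $y$. We deduce from \eqref{eq:bad} that, along a further subsequence, it also holds for another leaf $y'$ of $x$, whose upper side faces away from $x$. Repeating this gives arbitrarily many leaves of diameter at least $|\zeta-\zeta'|$, a contradiction.

Take $Q$ as in ($*$) for a small $\epsilon$. For large $j$, the fibres through $Q$ lie in the interior of $U_j$, and the connected set $\Sigma=\Sigma_j(y)$ contains points $q,q'\in Q$ within $2\epsilon$ of $\zeta,\zeta'$. The pieces of $x$ which meet both $Q$ and $\Sigma$ form a subtree. A block $W$ of this subtree lies in the interior of $U_j$, so $\Sigma$ meets it only in upper shadows. If a window adjacent to $W$ meets $\Sigma$, then $\Sigma$ meets their common suture, whose upper edge is therefore in the lit face of $W$. It follows that all windows which meet $\Sigma$, and which belong or are adjacent to the subtree, have their upper ends on one leaf $y'_j$.

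The point $q$ lies on an upper shadow, obtained from a path $c$ as above. If $q$ is in a window, the point of $c$ above it is not on $z_j$, so it is on $y'_j$. Otherwise $q$ lies on one of the quasigeodesics in a face. By (F) it is near an endpoint, and the point of $c$ above that endpoint is on $y'_j$. In both cases we obtain a point in the interior of $U_j$ which lies on the shadow of an excursion from $y'_j$ out of $x$, and whose distance from $\zeta$ tends to zero with $\epsilon$. In particular, the upper side of $y'_j$ faces away from $x$. The same applies to $q'$. Let $\epsilon$ tend to zero slowly with $j$, and use nullity to make $y'_j$ constant. This proves Step 1.

\smallskip
An arc of $\beta_j$ in a window projects to a path in a leaf of $S_0$, and these paths leave every compact set. By ($*$) and nullity, the diameters of such arcs tend to zero uniformly.

We also need the following consequence of (F). Suppose that a uniform quasigeodesic from $a_j$ to $b_j$ meets certain members of a fixed null, locally finite family. Given $\epsilon$, all but boundedly many of these members lie within $\epsilon$ of $a_j$ or $b_j$. So if $a_j$ and $b_j$ are linked by a chain of points of these members, using each member at most twice, and if the longest step tends to zero, then $|a_j-b_j|\to0$.

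\smallskip
\emph{Step 2. If $a_j,b_j\in\beta_j$ lie on leaves of a common region $x$, then $|a_j-b_j|\to0$.}

In the subpath from $a_j$ to $b_j$, replace the excursions out of $x$ by their shadows, to obtain a path $c$ in $x$. Let $J_0,W_1,J_1,\dots,W_k,J_k$ be the windows and blocks on the way from $a_j$ to $b_j$ in the tree of pieces. Let $y_i$ contain the lit face of $W_i$, and let $a_j\in y_0$ and $b_j\in y_{k+1}$. The path $c$ first meets $J_i$ on $y_i$ and last meets it on $y_{i+1}$. Whenever it leaves $J_i$ in between, it returns through the same suture and the same lit face. So if $y_i\ne y_{i+1}$, an arc of $\beta_j$ crosses $J_i$ from $y_i$ to $y_{i+1}$. The endpoints of these arcs form a chain from $a_j$ to $b_j$. Each step is along an arc in a window or is covered by Step 1. A uniform quasigeodesic in $x$ from $a_j$ to $b_j$ meets every $J_i$, so Step 2 follows.

\smallskip
Finally, after removing two arcs in windows, we may assume that the endpoints of $\beta_j$ are on leaves of $S_0$. Choose a point of $\beta_j$ on each leaf separating them. Step 2 applies to consecutive points, so the distance between the endpoints tends to zero. Thus the diameter of $z_j$ tends to zero. A geodesic between points on opposite sides meets $z_j$, so by (F) one of the two points is near $z_j$. This proves the lemma.
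\end{proof}

Equivalently, for each $\epsilon>0$ there is a compact $Q$ such that every leaf whose two sides have diameter at least $\epsilon$ belongs to $\tree(Q)$.

\subsection{A cube complex}

By Wise \cite{wi}, $\G$ is virtually compact special. In the Coxeter form of \cite{hw}, this gives a subgroup $\G'$ of finite index acting freely and cocompactly on a CAT(0) cube complex $X$, and a $\G'$--invariant marking of the edges of $X$ by the generators of a finitely generated right--angled Coxeter group $R$, with the following properties. Edges at a vertex have distinct marks, two of them span a square if and only if their marks commute, and opposite edges of a square have equal marks.

Map the vertices of $X$ equivariantly to $\tM$. This is a quasi--isometry, and we use it to speak of diameters and limits of subcomplexes. By (F), the hyperplanes form a null family.

\subsection{Cusps}

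Let $\omega\in S^2$ be a parabolic point, $\Pi\subset\partial\tM$ its horosphere, and $P$ its stabiliser in $\G'$. Let $\tree^\omega$ be the set of leaves $z$ whose stabiliser $P_z$ in $P$ is non--trivial. It contains all leaves meeting $\Pi$. If $z$ misses $\Pi$, let $z^+$ be its side not containing $\Pi$.

\begin{lem}\label{lem:cusp}
\begin{enumerate}
\item There is a compact subset $A$ of the closed ball, not containing $\omega$ and independent of the surface, such that for each $z\notin\tree^\omega$ some element of $P$ moves $z^+$ into $A$.
\item The edges of $\tree^\omega$ can be arranged in boundedly many lines, so that $P$ acts on their disjoint union by isometries, and each segment of $\tree^\omega$ consists of boundedly many intervals of these lines.
\end{enumerate}
\end{lem}

\begin{proof}
In the upper half space with $\omega=\infty$, let $D$ be the closed column below a fundamental parallelogram for $P$ in $\Pi$. Let $\mathcal A$ be the image of $\Pi$ in $\tree$, which is a line or a vertex.

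Suppose that $z$ misses $\Pi$. We claim that $E=\{g\in P\mid gD\cap z^+\ne\emptyset\}$ consists of boundedly many cosets of $P_z$. This is clear if $z^+$ has horizontal diameter at most one. Otherwise, for $g\in E$, both sides of $g^{-1}z$ have diameter bounded below in the ball, so these leaves lie in a tame set. They are all at the same distance from $\mathcal A$, so a segment contains at most two of them. This proves the claim.

Since $z^+$ is connected, so is the union of the columns $gD$ with $g\in E$. If $P_z$ is trivial, then $E$ has bounded diameter, which gives (1). Otherwise $E$ is infinite, and contains two elements of one coset a bounded distance apart. Leaf stabilisers are free, so $P_z$ is then one of finitely many cyclic subgroups.

By (1), $\tree^\omega$ consists of the leaves with $\omega$ in the closure of both sides. So it is a subtree. Each $P$--orbit in it contains a leaf meeting $D$, and such leaves lie in a fixed $\tree(Q)$. Hence the $P$--orbits of boundedly many segments of $\tree^\omega$, each starting at $\mathcal A$ and leading away from it, cover $\tree^\omega-\mathcal A$. From each segment delete the initial part which lies in the orbits of the earlier ones. Stabilisers decrease along a segment; cut it at the boundedly many places where they change. We obtain segments $I$ with constant stabilisers $P_I$, whose translates $gI$, $g\in P/P_I$, partition $\tree^\omega-\mathcal A$. Each $P/P_I$ is the product of $\Z$ and a group of bounded order. Lay the translates in each coset of $\Z$ end to end.

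These lines, together with $\mathcal A$ if it is a line, satisfy (2). Indeed, a segment leading away from $\mathcal A$ meets each orbit $P\cdot I$ in at most a subsegment of one translate.
\end{proof}

We choose these lines $\G'$--equivariantly in $\omega$. For fixed $\omega\ne\omega'$, the subtree $\tree^\omega\cap\tree^{\omega'}$ is tame by Lemma \ref{lem:small}.

\subsection{Convex hulls}

The hyperplanes which accumulate at $\omega$ form finitely many $P$--orbits, because those which also meet $D$ have diameter bounded below. By Sageev and Wise \cite[Theorem 1.1]{sw}, a full relatively quasiconvex subgroup, such as $P$, acts cocompactly on a convex subcomplex containing any given compact set. So there are $P$--cocompact convex subcomplexes $Z_\omega\subset X$, chosen $\G'$--equivariantly, such that every hyperplane accumulating at $\omega$ crosses $Z_\omega$. They form a locally finite null family, and $Z_\omega$ accumulates only at $\omega$.

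Choose $r$ such that every point of $\tM$ is within path distance $r$ of a vertex of $X$. For a subset $A$ of the closed ball, let $[A]$ be the convex hull in $X$ of the vertices within path distance $r$ of $A\cap\tM$, together with the $Z_\omega$ for $\omega\in\overline A$. For a leaf $z$ with sides $A$ and $A'$, and a vertex $p$, put
\[
Y_z=[A]\cap[A'],\qquad\tree_p=\{z\mid p\in Y_z\}.
\]
The subcomplex $Y_z$ is convex and contains the vertices within $r$ of $z$. The set $\tree_p$ is a subtree, since $[A]$ increases with $A$. It contains $\tree^\omega$ for the finitely many $\omega$ with $p\in Z_\omega$.

\begin{lem}\label{lem:hull}
For each vertex $p$, the set $\tree_p-\bigcup_{p\in Z_\omega}\tree^\omega$ is tame.
\end{lem}

\begin{proof}
It suffices to show that this set lies in a fixed $\tree(Q)$. If not, Lemma \ref{lem:small} gives leaves $z_j$ in it, for varying surfaces, with sides $A_j$ converging to a point $\zeta\in S^2$. We have $p\in[A_j]$. Apart from $Z_\zeta$, the sets generating $[A_j]$ converge to $\zeta$.

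Any two vertices near $\zeta$ are joined by an edge path near $\zeta$, because the same holds for paths in $\tM$, whose boundary planes are connected at infinity. So if a hyperplane does not accumulate at $\zeta$, all vertices near $\zeta$ lie on one side of it.

Suppose that $\zeta$ is not parabolic, so that it is a conical limit point. Any finitely many hyperplanes accumulating at $\zeta$ can be moved by one element of $\G'$ so that all have diameter at least a fixed constant. So there are only finitely many such hyperplanes. Choose vertices $p_j\to\zeta$. Along a subsequence, geodesics from $p$ to $p_j$ converge to a ray, and this ray crosses a hyperplane not accumulating at $\zeta$. That hyperplane separates $p$ from $[A_j]$ for large $j$, a contradiction.

If $\zeta$ is parabolic and $p\notin Z_\zeta$, a hyperplane separating $p$ from $Z_\zeta$ gives the same contradiction.

Finally, let $\zeta=\omega$ with $p\in Z_\omega$. Then $A_j=z_j^+$ for large $j$, and Lemma \ref{lem:cusp} gives $g_j\in P$ with $g_jA_j\subset A$. So $g_jp\in[A]\cap Z_\omega$. The set generating $[A]$ avoids a neighbourhood of $\omega$, and by (F) so do the geodesics between its points. Every hyperplane crossing $[A]$ meets one of these geodesics. By nullity and local finiteness, only finitely many such hyperplanes also cross $Z_\omega$. Hence $[A]\cap Z_\omega$ is finite. Then $g_j$ takes finitely many values, which contradicts $A_j\to\omega$.
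\end{proof}

\subsection*{Proof of Proposition \ref{pro:labels}}

We use the reflection form of the canonical completion \cite{hag,hw}. Let $\Omega'$ be the set of $\G'$--orbits $[p,z]$ of pairs with $p$ a vertex of $Y_z$, where $z$ is an oriented edge of $\tree$. As a set of edges, it is the disjoint union of the $\tree_p$ for finitely many orbit representatives $p$. For a generator $e$ of $R$, put $[p,z]e=[p',z]$ if an edge marked $e$ joins $p$ to a vertex $p'\in Y_z$, and $[p,z]e=[p,z]$ otherwise. Since $Y_z$ is convex, it contains each square of which it contains two adjacent edges. So commuting generators act by commuting involutions, and we have a right action of $R$.

Fix a vertex $p_0$, and let $w_p\in R$ be the word read along a path from $p_0$ to $p$. Then $g\mapsto w_{gp_0}$ is a homomorphism $\G'\to R$, and we let $g$ act on $\Omega'$ as $w_{gp_0}^{-1}$. The formula
\[
\nu(z)=[p,z]\,w_p^{-1}\qquad(p\in Y_z)
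\]
does not depend on $p$, because $Y_z$ is connected. It defines a $\G'$--equivariant edge map $\tree\to\Omega'$ which is injective on each $\tree_p$. In particular it is injective on every peripheral axis.

Let $\Lambda$ be the disjoint union of the lines of $\tree^\omega$, over the representatives $p$ and the $\omega$ with $p\in Z_\omega$. By Lemmas \ref{lem:cusp} and \ref{lem:hull}, $\Omega'$ is obtained from $\Lambda$ by removing and adding boundedly many compact intervals. For adjacent $p,p'$, the subtree $\tree_p\cap\tree_{p'}$ differs by a tame set from the union of the $\tree^\omega$ with $p,p'\in Z_\omega$. So each generator of $R$ has boundedly many pieces on $\Omega'$. Outside a finite set of edges it agrees with an isometry of $\Lambda$, given by the same rule with $Z_\omega$ in place of $Y_z$. These isometries also define an action of $R$. Moreover, $\tree(Q)$ is covered by the $\tree_p$ for a finite set of vertices depending only on $Q$. So $\nu$ has boundedly many pieces on each segment of $\tree(Q)$.

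We now close up the lines. Choose an integer coordinate on each, and let $L$ be a very large integer, depending on the surface. Cut each line off at $\pm L$ and join the two ends. The isometric action on $\Lambda$ descends to the resulting circles $\R/2L\Z$. Let each generator act as on $\Omega'$ on the added intervals and on edges with coordinate in $[-L/2,L/2]$, and by its isometry elsewhere. The defining relations of $R$ have length at most four, so for large $L$ each instance of one is evaluated entirely by one of the two rules. We obtain an action of $R$ on a finite set of edges $\Omega''$, still with boundedly many pieces.

There are finitely many $\G'$--orbits of leaves, and their stabilisers are finitely generated. So for large $L$ the stabiliser of each orbit representative $z$ still fixes $\nu(z)$ in $\Omega''$. Extend equivariantly to $\nu'':\tree\to\Omega''$. For large $L$ this map agrees with $\nu$ on any prescribed finite set of leaves. In particular, we can ensure that it separates the finitely many orbits of pairs of consecutive edges on peripheral axes.

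Finally, let $\gamma_1,\dots,\gamma_d$ represent $\G/\G'$, and put
\[
\Omega=\G\times_{\G'}\Omega'',\qquad \nu_i(z)=(\gamma_i,\nu''(\gamma_i^{-1}z)).
\]
Cut the circles open and lay all intervals end to end. This is a labelling of $\tree$, reduced along all peripheral elements. Let $o$ be a vertex whose region contains the origin. For $\gamma$ in a finite generating set of $\G$, the segments $\gamma_i^{-1}[o,\gamma o]$ lie in a fixed $\tree(Q)$, and we may assume that $\nu''=\nu$ on them. Hence the family is bounded.\qed

\section{Sums of torus knots}

The decomposing annulus shows that the meridian of a composite knot is a boundary slope. It corresponds to $\xi=(0,1)$.

\begin{pro}
Let $M$ be the exterior of the sum of two copies of a non--trivial $(p,q)$--torus knot. Then $(0,1)$ lies in $\Ei^4_\infty(M)$, but not in $\Ei^3_\infty(M)$.
\end{pro}

\begin{proof}
The torus knot group is $\langle u,v\mid u^p=v^q\rangle$, with $\mer=u^av^b$ and $\lon=u^p\mer^{-pq}$, where $aq+bp=1$. The group $\G$ is the amalgam of two copies along $\mer$, and its longitude is the product of their longitudes.

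A representation of $\G$ into $G_3$ lifts to $SL_2(\C)$. If $\mer$ has central image, so does $\G$. Otherwise an eigenvector of $\mer$, with eigenvalue $m$, is an eigenvector of both longitudes. The eigenvalue is $1$ on a reducible factor, and $\pm m^{-pq}$ on an irreducible one, where $u^p$ is scalar. So $\log|l|=-kpq\log|m|$ with $k\in\{0,1,2\}$, which excludes $(0,1)$.

Now send $u$ and $v$ to elements of $SU(2)$ with eigenvalues $e^{\pm\pi i/p}$ and $e^{\pm\pi i/q}$. The eigenvalue $m$ of $\mer$ varies with the angle between their axes, so we can arrange that $-m^{-pq}\ne1$. Multiply by the character $\mer\mapsto m^{-1}$, and include $U(2)\subset SO(4)\subset G_4$. Then $\mer$ fixes a hyperbolic plane pointwise, and $\lon$ acts on this plane as a non--trivial rotation. Use this representation on the first factor of $\G$. On the second, use its conjugate by a translation of length $s$ in the plane, which commutes with $\mer$. The meridian stays elliptic. The longitude acts on the plane as a product of two rotations through a fixed angle whose centres are a distance $s$ apart, so its spectral radius tends to infinity with $s$.
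\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{al} D. Alessandrini, \emph{Logarithmic limit sets of real semi-algebraic sets}, Adv. Geom. 13 (2013); arXiv:0707.0845.

\bibitem{afw} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem{be} G. M. Bergman, \emph{The logarithmic limit-set of an algebraic variety}, Trans. Amer. Math. Soc. 157 (1971).

\bibitem{bim} M. Burger, A. Iozzi and N. Monod, \emph{Equivariant embeddings of trees into hyperbolic spaces}, Int. Math. Res. Not. (2005).

\bibitem{ct} E. Chesebro and S. Tillmann, \emph{Not all boundary slopes are strongly detected by the character variety}, Comm. Anal. Geom. 15 (2007).

\bibitem{ch} I. Chiswell, \emph{Introduction to $\Lambda$-trees}, World Scientific, 2001.

\bibitem{ccgls} D. Cooper, M. Culler, H. Gillet, D. D. Long and P. B. Shalen, \emph{Plane curves associated to character varieties of 3-manifolds}, Invent. Math. 118 (1994).

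\bibitem{ds} B. Duchesne and C.-L. Simon, \emph{The variety of group actions on all algebraic real hyperbolic spaces}, arXiv:2603.03863.

\bibitem{fl} W. Floyd, \emph{Group completions and limit sets of Kleinian groups}, Invent. Math. 57 (1980).

\bibitem{fo} W. Floyd and U. Oertel, \emph{Incompressible surfaces via branched surfaces}, Topology 23 (1984).

\bibitem{fkn} S. Friedl, T. Kitayama and M. Nagel, \emph{Representation varieties detect essential surfaces}, Math. Res. Lett. 25 (2018); arXiv:1604.00584.

\bibitem{go} D. Gabai and U. Oertel, \emph{Essential laminations in 3-manifolds}, Ann. of Math. 130 (1989).

\bibitem{hag} F. Haglund, \emph{Finite index subgroups of graph products}, Geom. Dedicata 135 (2008).

\bibitem{hw} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem{ha} A. Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. 99 (1982).

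\bibitem{hmp} M. Heusener, V. Mu\~noz and J. Porti, \emph{The $SL(3,\C)$-character variety of the figure eight knot}, Illinois J. Math. 60 (2016).

\bibitem{hr} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).

\bibitem{mo} J. W. Morgan, \emph{Group actions on trees and the compactification of the space of classes of $SO(n,1)$-representations}, Topology 25 (1986).

\bibitem{oe} U. Oertel, \emph{Incompressible branched surfaces}, Invent. Math. 76 (1984).

\bibitem{oe2} U. Oertel, \emph{Measured laminations in 3-manifolds}, Trans. Amer. Math. Soc. 305 (1988).

\bibitem{pw} P. Przytycki and D. T. Wise, \emph{Separability of embedded surfaces in 3-manifolds}, Compos. Math. 150 (2014).

\bibitem{sw} M. Sageev and D. T. Wise, \emph{Cores for quasiconvex actions}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{sz} S. Schanuel and X. Zhang, \emph{Detection of essential surfaces in 3-manifolds with $SL_2$-trees}, Math. Ann. 320 (2001).

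\bibitem{nf} B. Sz.-Nagy and C. Foias, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, 1970.

\bibitem{ti} S. Tillmann, \emph{Boundary slopes and the logarithmic limit set}, Topology 44 (2005); arXiv:math/0306055.

\bibitem{wi} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\end{thebibliography}
}

\end{document}
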